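\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathscr Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Da}{D_{\rm a}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title[Homeomorphisms with prescribed derivative]{Differentiability and H\"older continuity of homeomorphisms with prescribed derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

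\begin{abstract}
We characterize the measurable matrix fields $T$ that are approximate derivatives of homeomorphisms of the unit cube. Singular matrices are allowed, and the homeomorphism can be made classically differentiable almost everywhere on the set where $\det T>0$. If $|\det T|$ has integral one and is bounded away from zero and infinity, then the homeomorphism and its inverse can be made H\"older continuous with every exponent less than one. This rests on a new estimate for the prescribed Jacobian equation with bounded data.
\end{abstract}

\maketitle

\section{Introduction}

The main results of this paper are Theorems~\ref{TA}, \ref{TB} and~\ref{TC}. Theorem~\ref{TD}, on which the first two depend, is of independent interest. The dimension is always $n\geq2$, and $\Q=[0,1]^n$.

According to Alberti \cite{Alberti}, every measurable vector field on $\Q$ is the gradient of a $C^1$ function off a set of arbitrarily small measure. Goldstein, Grochulska and Haj\l asz found a counterpart of this fact for homeomorphisms. To state it, let $\HH$ be the set of homeomorphisms of $\Q$ that are limits, in the metric
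$$
d(\Phi,\Psi)=\|\Phi-\Psi\|_\infty+\|\Phi^{-1}-\Psi^{-1}\|_\infty,
$$
of $C^\infty$-diffeomorphisms equal to the identity near $\partial\Q$. In particular, elements of $\HH$ fix $\partial\Q$ pointwise. We write $\Da$ for the approximate derivative.

\begin{theorem}[{\cite[Theorem~1.4]{GGH}}]\label{T0}
If $T:\Q\to GL(n)$ is measurable and $\int_\Q|\det T|=1$, then there is $\Phi\in\HH$ with $\Da\Phi=T$ a.e. Both $\Phi$ and $\Phi^{-1}$ map null sets to null sets, and $\Da\Phi^{-1}=T^{-1}\circ\Phi^{-1}$ a.e.
\end{theorem}

This theorem excludes singular matrices, it does not give classical differentiability even when $\det T>0$, and it provides no modulus of continuity. Our first result deals with the first two points.

\begin{theorem}\label{TA}
For a measurable map $T:\Q\to M^{n\times n}$ the following conditions are equivalent.
\begin{enumerate}[(a)]
\item There is a homeomorphism $\Phi$ of $\Q$ onto itself with $\Da\Phi=T$ a.e.
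\item Either $\int_\Q|\det T|<1$, or $\int_\Q|\det T|=1$ and $\int_B|\det T|>0$ for every ball $B\subset\Q$.
\item There is $\Phi\in\HH$ such that $\Da\Phi=T$ a.e.\ and $\Phi$ is differentiable in the classical sense at almost every point of the set $\{\det T>0\}$.
\end{enumerate}
\end{theorem}

If $\int_\Q|\det T|=1$, then Lemma~\ref{Lstd}(a), applied to a Borel set $E$ and to its complement, gives $|\Phi(E)|=\int_E|\det T|$. Together with \cite[Lemma~6.7]{GGH}, which provides the derivative of the inverse, this shows that Theorem~\ref{TA} contains Theorem~\ref{T0}. An element of $\HH$ cannot have a classical derivative with negative determinant. Thus, under the assumptions of Theorem~\ref{T0}, our homeomorphism is differentiable at almost every point where this is possible.

The second result concerns the modulus of continuity. Let
$$
\lambda(t)=\frac{\log(1/t)}{\log\log(1/t)}\ \text{ for } 0<t\leq e^{-e},
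\qquad \lambda(t)=e\ \text{ for } t\geq e^{-e},
$$
and $\omega_A(t)=te^{A\lambda(t)}$. The function $\lambda$ is non-increasing, and for small $t$ we have $\omega_A(t)=t^{1-A/\log\log(1/t)}$.

\begin{theorem}\label{TB}
Let $T:\Q\to GL(n)$ be measurable, with $M^{-1}\leq|\det T|\leq M$ and $\int_\Q|\det T|=1$. Then the homeomorphism in Theorem~\ref{TA}(c) can be chosen so that
\begin{equation}\label{mod}
|\Phi(x)-\Phi(y)|+|\Phi^{-1}(x)-\Phi^{-1}(y)|\leq\omega_A(|x-y|),\qquad x,y\in\Q,
\end{equation}
where $A=A(n,M)$. In particular, $\Phi$ and $\Phi^{-1}$ are H\"older continuous with every exponent $\alpha<1$.
\end{theorem}

The entries of $T$ need not be bounded or even integrable. Some condition on the determinant is necessary, because $\alpha$-H\"older continuity of $\Phi$ forces $\int_{B(x,r)}|\det T|\leq Cr^{n\alpha}$. When there is no volume to redistribute, we can say more.

\begin{theorem}\label{TC}
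Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing and let $T:\Q\to GL(n)$ be measurable. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $\det T=1$ a.e.\ and $\omega(t)/t\to\infty$ as $t\to0$;
\item $|\det T|=1$ a.e.\ and $\omega(t)\geq t\log^\beta(1/t)$ for some $\beta>1$ and all small $t$.
\end{enumerate}
Then there is a measure preserving $\Phi$ as in Theorem~\ref{TA}(c) such that
$$
|\Phi^{\pm1}(x)-\Phi^{\pm1}(y)|\leq|x-y|+\omega(|x-y|),\qquad x,y\in\Q.
$$
\end{theorem}

Part (a) is sharp: if $\Phi$ is Lipschitz, then the rows of $T$ are curl free. Moonens and Pfeffer \cite{MP} constructed a.e.\ differentiable functions with prescribed gradient, and Haj\l asz and Mirra \cite{HM} controlled their modulus of continuity; injectivity plays no role in these papers. The result closest to part (b) is due to Goldstein and Haj\l asz \cite{GH18}. They constructed a homeomorphism with negative approximate Jacobian and a modulus of continuity $\phi$ subject to $\int_0^1dt/\phi(t)<\infty$ and mild regularity conditions. There the derivative is not prescribed and the measure is not required to be preserved.

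Theorem~\ref{TB} requires an improvement of what is known when only the Jacobian is prescribed.

\begin{theorem}\label{TD}
Let $f$ be measurable, with $M^{-1}\leq f\leq M$ and $\int_\Q f=1$. Then there is an a.e.\ differentiable $F\in\HH$ that satisfies \eqref{mod} with $A=A(n,M)$ and $|F(E)|=\int_Ef$ for all Borel sets $E\subset\Q$.
\end{theorem}

Without regularity of $F$, this is a special case of the theorem of Oxtoby and Ulam \cite{OU}. Smooth data were treated by Moser \cite{Moser} and by Dacorogna and Moser \cite{DM}. Rivi\`ere and Ye \cite{RY} obtained \emph{some} H\"older exponent for $f$ as in Theorem~\ref{TD} (see also McMullen \cite{McM}), and all exponents when $f$ is in addition continuous. To our knowledge, the existence of solutions with all exponents for merely bounded data is new.

In the opposite direction, bi-Lipschitz solutions need not exist \cite{BK,McM}. Dymond and Kalu\v za \cite{DK} showed that for some $\alpha_0>0$ and some continuous $f>0$, even the modulus $t\log^{\alpha_0}(1/t)$ cannot be shared by $F$ and $F^{-1}$. Taking $T=f^{1/n}\I$, we see that Theorem~\ref{TB} is optimal in the H\"older scale. In \cite{DK} it is conjectured, in the discrete setting of separated nets, that no modulus lying below all H\"older moduli works for every net. The analogous statement for bounded densities fails by Theorem~\ref{TD}, since $t^{1-1/\sqrt{\log\log(1/t)}}$ works for all of them.

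We do not determine the optimal modulus in Theorem~\ref{TB}. Nor do we know whether, in Theorem~\ref{TA}, classical differentiability can always be achieved on the set $\{\det T=0\}$.

Here is the plan of the paper. Section~\ref{S2} contains notation. In Section~\ref{S3} we solve the divergence equation with bounded data and an estimate better than the log-Lipschitz one; this is the main new ingredient. Theorem~\ref{TD} is deduced from it in Section~\ref{S4}. Section~\ref{S5} contains a differentiable version of the Oxtoby--Ulam theorem and three constructions of measure preserving maps, one for each of the cases $\det T>0$, $\det T<0$ and $\det T=0$. They are combined in Section~\ref{S6}, where we prove Theorems~\ref{TA}--\ref{TC}.

\section{General notation}\label{S2}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$. For matrices, $A:B=\operatorname{tr}(A^TB)$, $|A|^2=A:A$, $\|A\|$ is the operator norm, and $\I$ is the identity. Cubes are closed and $\mathring R$ is the interior of $R$. The \emph{children} of a cube are the $2^n$ cubes obtained by halving its edges.

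The set $\HH$ is a group and it is complete with respect to $d$. The group $\HH(R)$ of a cube $R$ is defined in the same way. Elements of these groups are extended to $\R^n$ by the identity. A homeomorphism is \emph{supported in} an open set $U$ if it is the identity outside a compact subset of $U$.

A map is approximately differentiable at $x$ if it is differentiable at $x$ along a measurable set that has density one at $x$. For a homeomorphism $F$ we define the Borel measure $\mu_F(E)=|F(E)|$. The absolutely continuous part of a measure $\mu$ is denoted by $\mu^{\rm ac}$, and $\mu\circ\Theta$ is the measure $E\mapsto\mu(\Theta(E))$. The following facts are well known.

\begin{lemma}\label{Lstd}
Let $F$ be a homeomorphism of $\Q$ onto itself.
\begin{enumerate}[(a)]
\item If $F$ is approximately differentiable a.e., then $\int_E|\det\Da F|\leq\mu_F(E)$ for all Borel sets $E$.
\item At almost every point where $F$ is differentiable, $|\det DF|$ equals the density of $\mu_F^{\rm ac}$. If $F\in\HH$, then $\det DF\geq0$ at all interior points of differentiability.
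\item If $d(F_k,F)\to0$, then $\mu_{F_k}\to\mu_F$ weakly.
\end{enumerate}
\end{lemma}

Part (a) follows from the area formula \cite[3.1.8 and 3.2.3]{Federer}. For (b) see \cite[Theorem~7.24]{Rudin} and the degree argument in the proof of \cite[Theorem~5.22]{HK}. Part (c) follows from $\int\varphi\,d\mu_F=\int_\Q\varphi\circ F^{-1}$.

\begin{lemma}\label{Lglue}
Let $R_i\subset\Q$ be finitely or countably many cubes with disjoint interiors and let $K=\Q\setminus\bigcup\mathring R_i$. Let $h$ be the identity on $K$ and map each $R_i$ onto itself. Then $Dh(x)=\I$ at every density point $x\in K$ of $K$. If $h|_{R_i}\in\HH(R_i)$ for all $i$, then $h\in\HH$.
\end{lemma}

\begin{proof}
Let $y\in\mathring R_i$ and let $\ell$ be the edge length of $R_i$. The ball $B(x,2|y-x|)$ contains an open cube of edge length $\min\{\ell,|y-x|/\sqrt n\}$ that misses $K$. Hence $\ell=o(|y-x|)$ as $y\to x$, while $|h(y)-y|\leq\sqrt n\,\ell$. For the last claim, note that $\diam R_i\to0$ if the family is infinite, so $h$ is a limit of finite compositions of elements of the groups $\HH(R_i)$.
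\end{proof}

\section{Preliminaries for Theorem~\ref{TD}}\label{S3}

In this section and the next one, $p=4n$. We shall construct vector fields $v$ that satisfy
\begin{equation}\label{vest}
\|v\|_\infty+\|Dv\|_{L^p}\leq C,\qquad
|\langle v(x)-v(y),x-y\rangle|\leq C|x-y|^2\lambda(|x-y|).
\end{equation}

\begin{proposition}\label{Pdiv}
Let $g\in C_c(\mathring\Q)$, $|g|\leq1$, $\int g=0$, and let $\eps>0$. Then there is $v\in C_c^\infty(\mathring\Q,\R^n)$ that satisfies \eqref{vest} and $|\dv v-g|<\eps$.
\end{proposition}

Let us explain the idea. The gradient of the Newtonian solution of $\dv v=g$ may grow by $\log\Lambda$ when the scale decreases by a factor $\Lambda$. We solve the equation on such a block of scales in a different way, by integrating along the eigenvectors of the symmetric gradient accumulated so far. The increment of the gradient is then as large as $\Lambda$, but it is almost orthogonal to the accumulated matrix. Once that matrix is large, its norm grows only by a constant independent of $\Lambda$.

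\subsection{Solutions adapted to a symmetric matrix}
The formula in the next proof is classical.

\begin{lemma}\label{Lel}
Let $E$ be a symmetric matrix and let $h\in C_c^\infty(B(a,r))$, $\int h=0$. Then there is $z\in C_c^\infty(B(a,\sqrt n\,r),\R^n)$ such that $\dv z=h$,
$$
|E:Dz|\leq C|E|\,\|h\|_\infty,\qquad
|D^kz|\leq Cr^{1-k}\sum_{l\leq k}r^l\|D^lh\|_\infty\quad(k=0,1,2).
$$
\end{lemma}

\begin{proof}
After a translation, a rotation and a dilation, $a=0$, $r=1$ and $E$ is diagonal. Fix $\theta\in C_c^\infty((-1,1))$ with $\int\theta=1$. Let $h_0=h$ and
$$
h_i=\theta(x_1)\cdots\theta(x_i)\int h\,dx_1\ldots dx_i,\qquad
z_i=\int_{-1}^{x_i}(h_{i-1}-h_i)\,dx_i .
$$
Then $z$ is supported in $(-1,1)^n$, $\partial_iz_i=h_{i-1}-h_i$ and $h_n=0$. The expression $E:Dz$ involves only the derivatives $\partial_iz_i$, and all the claims follow.
\end{proof}

\subsection{Data supported in a ball}

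\begin{lemma}\label{Lball}
Let $g$ be measurable and vanish outside $B(0,1)$, with $|g|\leq1$ and $\int g=0$. Then there is a continuous vector field $v\in W^{1,p}(\R^n,\R^n)$ that vanishes outside $B(0,4n)$ and satisfies $\dv v=g$ and \eqref{vest}.
\end{lemma}

\begin{proof}
\step{Step 1. Construction.}
For $j\geq0$ let
$$
\Lambda_j=2(j+1)^{1/4},\qquad r_j=2^{-j}(j!)^{-1/4},\qquad\text{so that } r_{j+1}=r_j/\Lambda_j .
$$
Let $\phi_r$ be a standard radial mollifier supported in $B(0,r)$, let $\Gamma$ be the fundamental solution of the Laplacian, and put
$$
g_j=g*\phi_{r_j},\qquad K_j=\nabla\Gamma*(\phi_{r_{j+1}}-\phi_{r_j}),\qquad u_j=K_j*g .
$$
Then $\dv u_j=g_{j+1}-g_j$. By Newton's theorem $K_j=0$ outside $B(0,r_j)$. Hence $u_j=0$ outside $B(0,2)$, and for $k\leq2$
$$
\|D^ku_j\|_\infty\leq\|D^kK_j\|_{L^1}\leq C\|\nabla\Gamma\|_{L^1(B(0,2r_j))}\,r_{j+1}^{-k}\leq Cr_jr_{j+1}^{-k}.
$$
Lemma~\ref{Lel} gives a field $U_0$, supported in $B(0,3\sqrt n)$, with $\dv U_0=g_0$ and $\|U_0\|_{C^2}\leq C$. Let
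$$
U_j=U_0+\sum_{i<j}u_i=U_0+\nabla\Gamma*(g_j-g_0).
$$
Then $\dv U_j=g_j$, and $\|DU_j\|_{L^p}\leq C$ by the Calder\'on--Zygmund inequality.

We define smooth divergence free fields $w_j$ by induction. Given $w_i$ for $i<j$, put
$$
W_j=\sum_{i<j}w_i,\qquad v_j=U_j+W_j,\qquad E_j=\tfrac12(Dv_j+Dv_j^T).
$$
Let $\psi_a\in C_c^\infty(B(a,\sqrt n\,r_j))$, $a\in r_j\mathbb Z^n$, be a partition of unity with $|D^k\psi_a|\leq Cr_j^{-k}$ for $k\leq3$. The function
$$
h_a=\dv(\psi_au_j)=\psi_a(g_{j+1}-g_j)+\nabla\psi_a\cdot u_j
$$
has integral zero and $|D^kh_a|\leq Cr_{j+1}^{-k}$ for $k=0,1,2$. In particular, $|h_a|\leq C$. Let $z_a$ be the solution of $\dv z_a=h_a$ given by Lemma~\ref{Lel} for the matrix $E_j(a)$. It is supported in $B_a=B(a,nr_j)$, and it is zero if $h_a=0$. Call $a$ \emph{active} if $|E_j(a)|\geq C_0(j+1)$, where $C_0$ will be fixed in a moment, and let
$$
w_j=\sum_{a\text{ active}}(z_a-\psi_au_j).
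$$
All these fields vanish outside $B(0,4n)$, and $\dv v_j=g_j$. Since the balls $B_a$ have bounded overlap,
\begin{equation}\label{incr}
|D^ku_j|+|D^kz_a|+|D^kw_j|\leq Cr_jr_{j+1}^{-k},\qquad k=0,1,2.
\end{equation}
For $k=1$ the right hand side is $C\Lambda_j$. Summing the estimates with $k=2$, we get
\begin{equation}\label{hess}
|D^2v_j|+|D^2W_j|\leq C+C\sum_{i<j}\frac{\Lambda_i}{r_{i+1}}\leq\frac{C\Lambda_j}{r_j}.
\end{equation}
Therefore
\begin{equation}\label{osc}
|E_j(x)-E_j(a)|\leq C_1\Lambda_j\leq2C_1(j+1)\quad\text{for } x\in B_a .
\end{equation}
None of these constants depends on $C_0$, and we take $C_0=2C_1+1$.

\step{Step 2. The symmetric gradient.}
We claim that
\begin{equation}\label{lin}
\|E_j\|_\infty\leq C(j+1).
\end{equation}
Fix $x$. If $x\in B_a$ for some $a$ that is not active, then \eqref{osc} and \eqref{incr} give $|E_{j+1}(x)|\leq C(j+1)$. Otherwise $Dv_{j+1}(x)-Dv_j(x)=\sum_aDz_a(x)$, where the sum is over the boundedly many $a$ with $x\in B_a$. By Lemma~\ref{Lel}, \eqref{incr} and \eqref{osc},
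$$
|E_j(x):Dz_a(x)|\leq|E_j(a):Dz_a(x)|+C\Lambda_j^2\leq C|E_j(x)|+C\Lambda_j^2 .
$$
Since $E_j$ is symmetric, expanding the square gives
$$
|E_{j+1}(x)|^2\leq|E_j(x)|^2+C|E_j(x)|+C(j+1)^{1/2}.
$$
In both cases the bound $\|E_j\|_\infty\leq C_2(j+1)$ implies $|E_{j+1}(x)|\leq C_2(j+2)$, provided $C_2=C_2(n)$ is large. This proves \eqref{lin}.

\step{Step 3. The $L^p$ estimate.}
Let $I_j=\int|DW_j|^p$ and let $S_j$ be the union of the active balls $B_a$, so that $w_j$ is supported in $S_j$. By Taylor's formula and \eqref{incr},
$$
I_{j+1}\leq I_j+p\int|DW_j|^{p-2}DW_j:Dw_j+C\Lambda_j^2\int_{S_j}(|DW_j|+\Lambda_j)^{p-2}.
$$
After integration by parts, \eqref{incr} and \eqref{hess} bound the middle term by
$$
C\int|DW_j|^{p-2}|D^2W_j|\,|w_j|\leq C\Lambda_j\int_{S_j}|DW_j|^{p-2}.
$$
On $S_j$ we have $|DU_j|+|DW_j|\geq|E_j|\geq j+1\geq\Lambda_j/2$, by \eqref{osc} and the choice of $C_0$. Hence
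$$
I_{j+1}\leq I_j+\frac{C\Lambda_j^2}{(j+1)^2}\int(|DU_j|+|DW_j|)^p\leq I_j+\frac{C(I_j+1)}{(j+1)^{3/2}}.
$$
As $I_0=0$, it follows that $I_j\leq C$, and so $\|Dv_j\|_{L^p}\leq C$.

\step{Step 4. The limit.}
By \eqref{incr}, $v_j$ converges uniformly to a field $v$ with $|v-v_j|\leq Cr_j$. Clearly $\dv v=g$ and the first estimate in \eqref{vest} holds. Let $t=|x-y|>0$ and let $j$ be the least index with $r_j\leq t$. Then
$$
|\langle v(x)-v(y),x-y\rangle|\leq\|E_j\|_\infty t^2+Cr_jt\leq C(j+1)t^2 .
$$
If $j\geq2$, then $\log(1/t)>\log(1/r_{j-1})\geq cj\log j$. Thus $j+1\leq C\lambda(t)$ in all cases.
\end{proof}

\subsection{Data in the cube}
We use the standard decomposition along chains of Whitney cubes, cf.\ \cite{DRS}.

\begin{proof}[Proof of Proposition~\ref{Pdiv}]
For a cube $V$ let $B_V$ be the concentric ball of radius $10\diam V$. Take a Whitney decomposition of $\mathring\Q$ into cubes $V$, with $\diam V$ comparable to $\dist(V,\partial\Q)$, so fine that $8nB_V\subset\Q$ and that $B_V$ contains all Whitney cubes touching $V$. The balls $4nB_V$ have bounded overlap.

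Let $V_0$ contain the center of $\Q$ and put $e_V=\chi_V/|V|$. Since $\int g=0$,
$$
g=\sum_W\Big(g\chi_W-e_W\int_Wg\Big)+\sum_W(e_W-e_{V_0})\int_Wg ,
$$
and the sums have finitely many non-zero terms. Join $W$ to $V_0$ by a chain of distinct, consecutively touching Whitney cubes that meet the segment between the centers of $W$ and $\Q$. Write $e_W-e_{V_0}$ as the sum of the differences $e_V-e_{V'}$ over consecutive cubes of the chain. Let $g_V$ be the sum of the term with $W=V$ in the first sum and of all terms of the second sum that are multiples of $e_V-e_{V'}$ with $V'$ following $V$. Then $g=\sum g_V$, $\int g_V=0$, and $g_V=0$ outside $B_V$.

If $y$ lies on the segment between $x\in\Q$ and the center of $\Q$, then $\dist(x,\partial\Q)\leq\dist(y,\partial\Q)$ and $|x-y|\leq\sqrt n\dist(y,\partial\Q)$. Hence all cubes $W$ whose chains contain $V$ lie in $CB_V$. Their total volume is at most $C|V|$, so $|g_V|\leq C$.

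Solve $\dv v_V=g_V$ by the rescaled Lemma~\ref{Lball}. If $\rho\leq1$ is the radius of $B_V$, then $v_V=0$ outside $4nB_V$, $|v_V|\leq C\rho$ and $\int|Dv_V|^p\leq C\rho^n$. The second estimate in \eqref{vest} holds for $v_V$, because $\lambda(t/\rho)\leq\lambda(t)$. By bounded overlap, $\sum v_V$ satisfies \eqref{vest}. This field has compact support in $\mathring\Q$ and divergence $g$. Mollification preserves \eqref{vest} and gives the required $v$.
\end{proof}

\section{Proof of Theorem~\ref{TD}}\label{S4}

We use a discretized version of Moser's flow method \cite{Moser}. Differentiability will follow from an argument in the spirit of Crippa and De Lellis \cite{CD}. In this section constants may depend on $n$ and $M$. For a map $u$ let
$$
L_u(x)=\sup_{y\neq x}\frac{|u(y)-u(x)|}{|y-x|}.
$$

\begin{proof}[Proof of Theorem~\ref{TD}]
\step{Step 1. The flow.}
Assume first that $f$ is continuous and equals $1$ near $\partial\Q$. Let $f_t=1+t(f-1)$ for $t\in[0,1]$, and fix $\theta\in C_c^\infty(\mathring\Q)$ with $\int\theta=1$. Given $N$, put $t_m=m/N$. We define diffeomorphisms $X_t$ supported in $\mathring\Q$, starting with $X_0=\id$. If $X_{t_m}$ is known, let
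$$
h_m=\frac{f-1}{f_{t_m}}\circ X_{t_m}^{-1},\qquad c_m=\int_\Q h_m,\qquad g_m=h_m-c_m\theta .
$$
Then $g_m\in C_c(\mathring\Q)$, $\int g_m=0$ and $|g_m|\leq C$. Proposition~\ref{Pdiv} gives $v_m$ satisfying \eqref{vest} and $|\dv v_m-g_m|<1/N$. On $[t_m,t_{m+1}]$ we define $X_t$ by $\partial_tX_t=v_m\circ X_t$.

\step{Step 2. Uniform estimates.}
Let $J_t=\det DX_t$. Since $|\dv v_m|\leq C$, we have $|\log J_t|\leq C$.

For $x\neq y$ let $\rho(t)=|X_t(x)-X_t(y)|$ and $s(t)=\max\{e,\log(1/\rho(t))\}$. By \eqref{vest},
$$
|(\log\rho)'|\leq C\lambda(\rho)=Cs/\log s\leq Cs .
$$
Gronwall's inequality gives $s(t)\leq Cs(0)$, so $\lambda(\rho(t))\leq C\lambda(\rho(0))$. Integrating again, we get $\rho(t)\leq\rho(0)e^{C\lambda(\rho(0))}$. The same argument works backward in time. Thus every $X_t$ satisfies \eqref{mod} with $A=A(n,M)$.

We also have $(\log\rho)'\leq L_{v_m}(X_t(x))$ on $[t_m,t_{m+1}]$. By Morrey's inequality, $L_{v_m}\leq C(\mathcal M|Dv_m|^{2n})^{1/(2n)}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $p=4n$, the maximal theorem gives $\int_\Q L_{v_m}\leq C$. Using $J_t\geq c$ we conclude that
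\begin{equation}\label{lusin}
\int_\Q\log^+L_{X_1}\leq\sum_m\int_{t_m}^{t_{m+1}}\!\int_\Q L_{v_m}(X_t(x))\,dx\,dt\leq C .
\end{equation}

\step{Step 3. The Jacobian.}
Let $\delta_m=\|\log(J_{t_m}/f_{t_m})\|_\infty$, so that $\delta_0=0$ and $\delta_m\leq C$. By a change of variables and $\int_\Q(f-1)=0$,
$$
|c_m|=\Big|\int_\Q(f-1)\Big(\frac{J_{t_m}}{f_{t_m}}-1\Big)\Big|\leq C\delta_m .
$$
For $t\in[t_m,t_{m+1}]$ we have $|X_t-X_{t_m}|\leq C/N$. By \eqref{mod}, $X_{t_m}^{-1}\circ X_t\to\id$ as $N\to\infty$, uniformly in $m$ and $t$. Since $f$ is uniformly continuous,
$$
\partial_t\log J_t=(\dv v_m)\circ X_t=\frac{f-1}{f_t}+O(\delta_m)+o(1)=\partial_t\log f_t+O(\delta_m)+o(1),
$$
where $o(1)\to0$ uniformly as $N\to\infty$. Therefore $\delta_{m+1}\leq(1+C/N)\delta_m+o(1)/N$. It follows that $\delta_N\to0$, that is, $J_1\to f$ uniformly.

\step{Step 4. The limit.}
A general $f$ is an $L^1$ limit of functions as in Step~1 that have integral one and values in $[(2M)^{-1},2M]$. We thus obtain smooth diffeomorphisms $F_k$, supported in $\mathring\Q$, that satisfy \eqref{mod} and \eqref{lusin} uniformly, with $\det DF_k\to f$ in $L^1$. By the Arzel\`a--Ascoli theorem a subsequence converges in the metric $d$ to some $F\in\HH$. This map satisfies \eqref{mod}, and $\mu_F=f\,dx$ by Lemma~\ref{Lstd}(c). Finally, $L_F\leq\liminf L_{F_k}$, so $L_F<\infty$ a.e.\ by Fatou's lemma. By Stepanov's theorem $F$ is differentiable a.e.
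\end{proof}

\section{Preliminaries for Theorems~\ref{TA}--\ref{TC}}\label{S5}

\subsection{A differentiable Oxtoby--Ulam theorem}
We call a finite Borel measure on a cube \emph{admissible} if it is positive on non-empty open subsets and vanishes on smooth hypersurfaces. This property is preserved by smooth diffeomorphisms.

\begin{proposition}\label{POU}
If $\mu$ is an admissible probability measure on $\Q$, then there is $F\in\HH$ such that $\mu_F=\mu$ and $F$ is differentiable $\mu^{\rm ac}$-almost everywhere.
\end{proposition}

The next lemma, and the alternation between the domain and the target, go back to \cite{OU}; see \cite[Section~5]{GGH} for smooth versions. We combine them with a stopping time argument and Theorem~\ref{TD}.

\begin{lemma}\label{Lpart}
Let $\mu$ be admissible on a cube $R$, with $\mu(R)=|R|$. Given a partition of $R$ into dyadic subcubes $D$ of one generation, there is a smooth diffeomorphism $b$ supported in $\mathring R$ such that $\mu(b(D))=|D|$ for all $D$.
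\end{lemma}

\begin{proof}
Split $R$ by a hyperplane of the partition into boxes $R_1$ and $R_2$, and let $e$ be the unit normal pointing into $R_2$. Take a cube $R'\subset\mathring R$ that meets both open boxes and satisfies $\mu(R')>\max\{|R_1|,|R_2|\}$. Let $b_t$ be the flow of $\chi e$, where $0\leq\chi\in C_c^\infty(\mathring R)$ and $\chi=1$ on $R'$. For large $t$, both $b_t(R_1)$ and $b_{-t}(R_2)$ contain $R'$. The function $t\mapsto\mu(b_t(R_1))$ is continuous, since $\mu(b_t(\partial R_1))=0$. Hence it takes the value $|R_1|$ at some $t$. Now repeat the argument in the boxes $R_1$ and $R_2$ with the measure $\mu\circ b_t$, and compose the maps. The process ends after finitely many steps.
\end{proof}

\begin{lemma}\label{Lsplit}
Let $\mu$ be admissible on a cube $R$, with $\mu(R)=|R|$, and let $\eps>0$. Then there are a smooth diffeomorphism $b$ supported in $\mathring R$, an a.e.\ differentiable $a\in\HH(R)$, and cubes $R_i\subset R$ with disjoint interiors such that:
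\begin{enumerate}[(a)]
\item $\mu_a$ has a density bounded away from zero and infinity;
\item $\mu_a=\mu\circ b$ on $K=R\setminus\bigcup\mathring R_i$, while on each $R_i$ the density of $\mu_a$ is constant and $\mu_a(R_i)=\mu(b(R_i))$;
\item the sets $R_i$, $a(R_i)$ and $b(R_i)$ have diameters less than $\eps$;
\item $\mu^{\rm ac}(b(\bigcup R_i))\leq\frac12\mu^{\rm ac}(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lpart} to a partition into cubes $D$ with $\diam D<\eps$, and put $\nu=\mu\circ b$. Refine the partition to a dyadic partition into cubes $D'$ with $\diam b(D')<\eps$. For a cube $q$ let $\nu_q=\nu(q)/|q|>0$, and take $M$ so large that $\nu_{D'}\in[M^{-1},M]$ for all $D'$.

Call a dyadic subcube of some $D'$ (possibly $D'$ itself) \emph{bad} if it has a child $q$ with $\nu_q\notin[M^{-1},M]$. Let $R_i$ be the maximal bad cubes. Let $\tilde\nu$ equal $\nu$ on $K$ and $\nu_{R_i}\,dx$ on each $R_i$. If a dyadic cube $q\subset D'$ is not strictly contained in any $R_i$, then $q=D'$ or its parent is not bad, so $\tilde\nu(q)/|q|=\nu_q\in[M^{-1},M]$. This applies in particular to the cubes $R_i$. Hence $\tilde\nu(q)/|q|\in[M^{-1},M]$ for all dyadic $q\subset D'$, and $\tilde\nu$ has a density with values in $[M^{-1},M]$.

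Since $\tilde\nu(D)=\nu(D)=|D|$, we can apply Theorem~\ref{TD} in each $D$. We obtain $a$ with $\mu_a=\tilde\nu$ and $a(D)=D$. This gives (a)--(c).

For $\nu^{\rm ac}$-almost every $x$, the numbers $\nu_q$, where $q$ runs over the children of the dyadic cubes containing $x$, converge to a positive finite limit as $\diam q\to 0$. This is the Lebesgue differentiation theorem. Such a point $x$ lies in no bad cube once $M$ is large. By dominated convergence, (d) holds for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{POU}]
We construct maps $\Psi_k,\Theta_k\in\HH$ and families $\mathscr F_k$ of cubes with disjoint interiors, starting with $\Psi_0=\Theta_0=\id$ and $\mathscr F_0=\{\Q\}$. With $K_k=\Q\setminus\bigcup_{R\in\mathscr F_k}\mathring R$, they will have the following properties:
\begin{itemize}
\item $\Psi_k$ is differentiable a.e., and $\Theta_k$ restricts to a smooth diffeomorphism on each $R\in\mathscr F_k$;
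\item $\mu_{\Psi_k}=\mu\circ\Theta_k$ on $K_k$, and on each $R\in\mathscr F_k$ we have $\mu_{\Psi_k}=c_R\,dx$, where $c_R=\mu(\Theta_k(R))/|R|$.
\end{itemize}
Given these objects, apply Lemma~\ref{Lsplit} in each $R\in\mathscr F_k$ to the measure $c_R^{-1}\mu\circ\Theta_k$. Glue the resulting maps into $a,b\in\HH$ by Lemma~\ref{Lglue}. Let $\mathscr F_{k+1}$ consist of all the new cubes, and put $\Psi_{k+1}=\Psi_k\circ a$, $\Theta_{k+1}=\Theta_k\circ b$.

The map $a$ is differentiable a.e.\ by Lemma~\ref{Lglue}, and its inverse preserves null sets. Hence $\Psi_{k+1}$ is differentiable a.e. The map $\Theta_{k+1}$ is a smooth diffeomorphism on each cube of $\mathscr F_k$. The second property follows from Lemma~\ref{Lsplit}(b). Taking $\eps$ small at each step, we also achieve that for $k\geq1$ the sets $R$, $\Psi_k(R)$ and $\Theta_k(R)$, $R\in\mathscr F_k$, have diameters less than $2^{-k}$.

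For $l>k$, the maps $\Psi_k^{-1}\circ\Psi_l$ and $\Theta_k^{-1}\circ\Theta_l$ fix $K_k$ pointwise and preserve each cube of $\mathscr F_k$. Therefore $\Psi_k\to\Psi$ and $\Theta_k\to\Theta$ in $\HH$, and the maps $\Psi_k^{-1}\circ\Psi$ and $\Theta_k^{-1}\circ\Theta$ have the same property. The measures $\mu_\Psi$ and $\mu\circ\Theta$ agree on $K_k$ and give equal mass to each open cube $\mathring R$, $R\in\mathscr F_k$. Letting $k\to\infty$ shows that they are equal. Thus $F=\Psi\circ\Theta^{-1}$ satisfies $\mu_F=\mu$.

Let $R\in\mathscr F_{k-1}$. By Lemma~\ref{Lglue}, at almost every $x\in K_k\cap\mathring R$ we have $D\Psi(x)=D\Psi_k(x)$ and $D\Theta(x)=D\Theta_k(x)$. The latter matrix is invertible, so $\Theta^{-1}$ and $F$ are differentiable at $\Theta(x)=\Theta_k(x)$. Since $\Theta_k$ is smooth on $R$, the map $F$ is differentiable a.e.\ on $\Theta(K_k\cap\mathring R)$. By induction, it is differentiable a.e.\ on $\Theta(K_k)$. Finally, $\mu^{\rm ac}(\Q\setminus\Theta(K_k))\leq2^{-k}$ by Lemma~\ref{Lsplit}(d).
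\end{proof}

\subsection{Volume preserving diffeomorphisms with prescribed derivative}
The next proposition is a volume preserving relative of \cite[Theorem~1.2]{GGH}. Its proof follows the iteration scheme of \cite{Alberti}. We need it for arbitrary finite measures; for gradients and Jacobians such measures were considered in \cite{MS,DMM}.

\begin{proposition}\label{PSL}
Let $U\subset\mathring\Q$ be open, $\nu$ a finite Borel measure on $U$, $S:U\to SL(n)$ a Borel map, and $\eps>0$. Then there is $L$ with the following property. For every $\delta>0$ there is a volume preserving $C^1$-diffeomorphism $H\in\HH$, supported in $U$, such that $|H-\id|<\delta$, the maps $H^{\pm1}$ are $L$-Lipschitz, and $\nu(\{DH\neq S\})<\eps$.
\end{proposition}

\begin{lemma}\label{Lconst}
For $B\in SL(n)$ and $\gamma\in(0,1)$ there is a number $L(B,\gamma)$ with the following property. For every bounded open set $U$, finite Borel measure $\nu$ on $U$ and $\delta>0$, there is a smooth volume preserving diffeomorphism $H$, supported in $U$, such that
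$$
|H-\id|<\delta,\qquad\|DH-\I\|\leq L(B,\gamma),\qquad\nu(\{DH\neq B\})\leq\gamma\nu(U).
$$
For fixed $\gamma$ one can take $L(B,\gamma)\to0$ as $B\to\I$.
\end{lemma}

\begin{proof}
Fix $\gamma$, and let first $B$ be close to $\I$, so that $B=e^\Xi$ with $\Xi$ small and trace free. Let $q\subset\mathring\Q$ be a cube with $|q|>1-\gamma/2$, and let $\chi\in C_c^\infty(\mathring\Q)$ equal $1$ near $q$. The field with components
$$
V_i=\frac1n\sum_j\partial_j\Big(\chi(x)\big((\Xi x)_ix_j-(\Xi x)_jx_i\big)\Big)
$$
is divergence free, equals $\Xi x$ where $\chi$ is locally $1$, and has $C^1$ norm at most $C(\chi)|\Xi|$. For small $\Xi$, its time one map $H_0$ equals $B$ near $q$, and $\|DH_0-\I\|\leq C(\chi)|\Xi|$.

Choose a compact set $N\subset U$ with $\nu(U\setminus N)\leq\gamma\nu(U)/2$. Take a grid of cubes of diameter less than $\min\{\delta,\dist(N,\partial U)\}$. By Fubini's theorem it can be translated so that the rescaled copies of $q$ in its cubes cover $U$ up to a set of $\nu$-measure at most $\gamma\nu(U)/2$. We obtain $H$ by placing a rescaled copy of $H_0$ in every cube that meets $N$.

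For fixed $\gamma$, the set of matrices for which $L(B,\gamma)$ exists is invariant under conjugation, by a linear change of variables. Every elementary matrix $\I+s\,e_i\otimes e_j$, $i\neq j$, is conjugate to matrices arbitrarily close to $\I$. Hence the lemma holds for elementary matrices and all $\gamma$. If it holds for $B_1$ and $B_2$ and all $\gamma$, then it holds for $B_2B_1$. Indeed, take $H=H_2\circ H_1$, where $H_1$ corresponds to $B_1$ and $\nu$, and $H_2$ to $B_2$ and $(H_1)_*\nu$, both with $\gamma/2$ and $\delta/2$. Every matrix in $SL(n)$ is a product of elementary ones.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PSL}]
We may assume that $\nu(U)=1$. Choose an open set $U'\Subset U$ with $\nu(U\setminus U')<\eps/2$, and put $\gamma_k=2^{-k-3}\eps$, assuming $\eps<1$. Choose $\eta_k\to0$ so that $L(B,\gamma_k)\leq2^{-k}$ whenever $\|B-\I\|<\eta_k$. Starting with $H_0=\id$ and $Y_0=U'$, we construct smooth volume preserving diffeomorphisms $H_k$ supported in $U'$ and decreasing Borel sets $Y_k$. For $k\geq1$, the field $S_k=S(DH_k)^{-1}$ will satisfy $\|S_k-\I\|<\eta_k$ on $Y_k$.

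Given $H_k$ and $Y_k$, choose finitely many disjoint compact sets $N_i\subset Y_k$ and matrices $B_i\in S_k(N_i)$ such that $\nu(Y_k\setminus\bigcup N_i)\leq\gamma_k$ and $\|S_kB_i^{-1}-\I\|<\eta_{k+1}$ on $N_i$. Apply Lemma~\ref{Lconst} in disjoint neighborhoods of the sets $H_k(N_i)$ in $U'$, with the data $B_i$, $\gamma_k$, $(H_k)_*(\nu|_{N_i})$ and $2^{-k-2}\delta$. This gives a diffeomorphism $h_k$. Put
$$
H_{k+1}=h_k\circ H_k,\qquad Y_{k+1}=\bigcup_i\{x\in N_i:\,Dh_k(H_k(x))=B_i\}.
$$
Then $\|S_{k+1}-\I\|<\eta_{k+1}$ on $Y_{k+1}$ and $\nu(Y_k\setminus Y_{k+1})\leq2\gamma_k$.

We have $\|Dh_k-\I\|\leq2^{-k}$ for $k\geq1$. The bound for $Dh_0$ does not depend on $\delta$, because the matrices $B_i$ of the first step do not. Hence $\|DH_k\|\leq L'$ with $L'$ independent of $\delta$, $\|(DH_k)^{-1}\|\leq(L')^{n-1}$, and $\|DH_{k+1}-DH_k\|\leq2^{-k}L'$ for $k\geq1$. So $H_k$ converges in $C^1$ and in $d$ to a volume preserving diffeomorphism $H$. It satisfies $DH=S$ on $\bigcap Y_k$, and $\nu(U\setminus\bigcap Y_k)<\eps$.
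\end{proof}

\subsection{Reflection on a Cantor set}
Let $P=[-1,1]^n$, $P_\pm=P\cap\{\pm x_1\geq0\}$ and $\mathcal R=\operatorname{diag}(-1,1,\ldots,1)$.

\begin{lemma}\label{Lswap}
For $0<\gamma<1/4$ there is a smooth volume preserving diffeomorphism $\tau$, supported in $\mathring P$, such that $\tau^{\pm1}$ are $C/\gamma$-Lipschitz and $\tau(x)=x\mp e_1$ at all points $x\in P_\pm$ whose distance from $\partial P\cup\{x_1x_2=0\}$ is at least $\gamma$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x_2,x')$. Let $\rho=(x_1^m+x_2^m)^{1/m}$, where $m$ is even and $2^{1/m}(1-\gamma)\leq1-\gamma/2$. Parametrize the planar curve $\{\rho=1\}$ by a $2\pi$-periodic $\zeta$ with $\det(\zeta,\zeta')$ a positive constant. Then $\zeta(\theta+\pi)=-\zeta(\theta)$. The curve is convex and lies between the unit circle and the boundary of $[-1,1]^2$, so $|\zeta|$, $|\zeta'|$ and $\det(\zeta,\zeta')$ lie between $c$ and $C$. In the coordinates $(x_1,x_2)=\rho\,\zeta(\theta)$, the area element is a constant multiple of $\rho\,d\rho\,d\theta$, and $|\nabla\rho|+\rho|\nabla\theta|\leq C$.

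Take a smooth function $\chi(\rho,x')$ with $|\nabla\chi|\leq C/\gamma$. Let it equal $1$ if $\gamma/2\leq\rho\leq1-\gamma/2$ and $\|x'\|_\infty\leq1-\gamma/2$, and let it vanish unless the same inequalities hold with $\gamma/4$ in place of $\gamma/2$. The map
$$
\sigma_\gamma:(\rho,\theta,x')\mapsto(\rho,\theta+\pi\chi(\rho,x'),x')
$$
is a smooth volume preserving diffeomorphism, and $\sigma_\gamma^{\pm1}$ are $C/\gamma$-Lipschitz. It is the identity within distance $\gamma/4$ of $\partial P$. It equals the half-turn $(-x_1,-x_2,x')$ at the points of $P$ whose distance from $Z=\partial P\cup\{x_1=x_2=0\}$ is at least $\gamma$.

Let $\sigma'$ consist of two copies of $\sigma_\gamma$, placed in $P_+$ and $P_-$ by affine changes of the variable $x_1$. Put $\tau=\sigma'\circ\sigma_{\gamma/10}$. The two half-turns compose to the required translations. The map $\sigma_{\gamma/10}$ is an isometry off the $\gamma/10$-neighborhood of $Z$ and preserves that neighborhood, on which $\sigma'=\id$. This gives the Lipschitz bounds.
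\end{proof}

The next construction is that of Goldstein and Haj\l asz \cite{GH17,GH18}. We perform it with the maps from Lemma~\ref{Lswap} and only near a given compact set.

\begin{lemma}\label{Lrefl}
Let $\beta>1$ and let $\omega_0$ be an increasing concave function equal to $t\log^\beta(1/t)$ near zero. There is a compact set $\mathscr C\subset\mathring P$ with $|\mathscr C|>|P|/2$ and with the following property. For every compact $N\subset P$ there is a measure preserving $H\in\HH(P)$, supported in $\mathring P$, that equals $\mathcal R$ on $N\cap\mathscr C$, is a smooth diffeomorphism off $N\cap\mathscr C$, and satisfies
$$
|H^{\pm1}(x)-H^{\pm1}(y)|\leq C(n,\omega_0)\,\omega_0(|x-y|).
$$
\end{lemma}

\begin{proof}
Let $\gamma_k=c(k+1)^{-\beta}$; here constants may depend on $\beta$. The only cube of generation $0$ is $P$. The cubes of generation $k+1$ are the children of those of generation $k$, shrunk about their centers by the factor $1-2\gamma_k$. Let $\mathscr C$ be the resulting Cantor set. If $c$ is small, then $|\mathscr C|>|P|/2$.

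Put $H_0=\id$. Suppose that $H_k$ translates each cube $q$ of generation $k$ that meets $N$ onto $\mathcal Rq$. Let $H_{k+1}=\tau_k\circ H_k$, where $\tau_k$ is the rescaled map of Lemma~\ref{Lswap}, with $\gamma=\gamma_k$, in each of these cubes $\mathcal Rq$, and is the identity elsewhere. Then $H_{k+1}$ translates each cube $q'\subset q$ of generation $k+1$ onto $\mathcal Rq'$.

Each modification takes place where the previous map is a translation. Hence $H_k^{\pm1}$ are $C(k+1)^\beta$-Lipschitz, and $d(H_l,H_k)\leq C2^{-k}$ for $l>k$. The limit $H$ satisfies
$$
|H^{\pm1}(x)-H^{\pm1}(y)|\leq C(k+1)^\beta|x-y|+C2^{-k}\quad\text{for all } k,
$$
and we take $2^{-k}$ comparable to $|x-y|$. The unions of the cubes of generation $k$ that meet $N$ decrease to $N\cap\mathscr C$, and $H=H_k$ off the $k$-th union. The remaining claims follow.
\end{proof}

\subsection{Moving null sets}
Fix a system of dyadic cubes in $\R^n$, with an arbitrary origin. We call a compact set \emph{thin} if it has measure zero and misses the boundaries of all dyadic cubes. A \emph{dyadic translation} is a translation by a vector with dyadic rational coordinates. It maps thin sets to thin sets. The realization of permutations of cubes used in the next proof is a standard device, see \cite{AP}.

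\begin{lemma}\label{Lpack}
Let $D$ be a dyadic cube, $N_1,\ldots,N_m\subset D$ disjoint thin sets, and $D_1,\ldots,D_m\subset D$ dyadic cubes. Then there is a smooth volume preserving diffeomorphism, supported in $\mathring D$, that maps each $N_i$ into $D_i$ and is a dyadic translation near each point of $\bigcup N_i$.
\end{lemma}

\begin{proof}
Divide $D$ into equal dyadic cubes, so small that none meets two of the sets $N_i$ and that those meeting $\bigcup N_i$ have total volume less than $\min|D_i|$. Some permutation of the small cubes takes those meeting $N_i$ into $D_i$, for every $i$. It is a product of transpositions of cubes with a common face. Near a given thin set, such a transposition is realized by an affine copy of the map from Lemma~\ref{Lswap} with $\gamma$ small. Compose these maps.
\end{proof}

\begin{lemma}\label{Lnull}
Let $D$ be a dyadic cube, let $N\subset D$ and $N'\subset\R^n$ be thin, and let $\sigma:N\to N'$ be a homeomorphism. Then there is a measure preserving $H\in\HH(D)$, supported in $\mathring D$, such that $H$ is a smooth diffeomorphism off $N$ and $H-\sigma$ is locally constant on $N$.
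\end{lemma}

\begin{proof}
Cover $N'$ by equal dyadic cubes of total volume less than $|D|$ and translate them onto distinct dyadic subcubes of $D$. This changes $\sigma$ by a locally constant map. So we may assume that $N'\subset D$, and we shall achieve $H=\sigma$ on $N$.

We construct smooth volume preserving diffeomorphisms $\Psi_k$ and $\Theta_k$ supported in $\mathring D$, which are locally dyadic translations near $N$ and $N'$ respectively. We also construct finite families $\mathscr D_k$ of equal dyadic cubes such that, for every $x\in N$, the points $\Psi_k(x)$ and $\Theta_k(\sigma(x))$ lie in the same cube of $\mathscr D_k$. Start with $\Psi_0=\Theta_0=\id$ and $\mathscr D_0=\{D\}$.

Let $k$ be even. Let $\mathscr D_{k+1}$ consist of the cubes $q$ of a finer generation that meet $\Psi_k(N)$. Choose the generation so that $\diam q$ and $\diam\Psi_k^{-1}(q)$ are less than $2^{-k}$. The sets $\Theta_k(\sigma(N\cap\Psi_k^{-1}(q)))$ are thin and disjoint, and each lies in the same cube of $\mathscr D_k$ as the corresponding $q$. Lemma~\ref{Lpack}, applied in every cube of $\mathscr D_k$, gives a diffeomorphism $h$ that moves each of them into its cube $q$. Put $\Psi_{k+1}=\Psi_k$ and $\Theta_{k+1}=h\circ\Theta_k$. For odd $k$ we interchange the roles of $(\Psi_k,N,\sigma)$ and $(\Theta_k,N',\sigma^{-1})$.

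If $k$ is even and $l>k$, then $\Psi_l\circ\Psi_k^{-1}$ preserves each cube of $\mathscr D_{k+1}$ and is the identity off these cubes. Thus $d(\Psi_l,\Psi_k)\leq2^{1-k}$, and $\Psi_l=\Psi_k$ off the $2^{-k}$-neighborhood of $N$. Hence $\Psi_k$ converges in $\HH(D)$ to a measure preserving map $\Psi$ that is supported in $\mathring D$ and is a smooth diffeomorphism off $N$. In the same way $\Theta_k\to\Theta$, with $N'$ in place of $N$. Since $\Psi=\Theta\circ\sigma$ on $N$, the map $H=\Theta^{-1}\circ\Psi$ has the required properties.
\end{proof}

\section{Proofs of Theorems~\ref{TA}--\ref{TC}}\label{S6}

\subsection{From the Jacobian to the derivative}
For a map $u$ let $[u]_\omega=\sup_{x\neq y}|u(x)-u(y)|/\omega(|x-y|)$.

\begin{proposition}\label{Pmain}
Let $T:\Q\to M^{n\times n}$ be measurable. Let $F\in\HH$ satisfy $\mu_F^{\rm ac}=|\det T|\,dx$ and be differentiable a.e.\ on $\{\det T\neq0\}$. Then there is a measure preserving $G\in\HH$ such that $\Phi=G\circ F$ is as in Theorem~\ref{TA}(c).

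Moreover, let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing. We can achieve $[G^{\pm1}-\id]_\omega\leq1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\det T>0$ a.e.\ and $\omega(t)/t\to\infty$ as $t\to0$;
\item $\det T\neq0$ a.e.\ and $\omega(t)\geq t\log^\beta(1/t)$ for some $\beta>1$ and all small $t$.
\end{enumerate}
\end{proposition}

As in \cite{MP,HM}, we prescribe the derivative on larger and larger compact sets, and we protect it by making later corrections vanish to second order on these sets. All corrections preserve measure, so the volume never has to be redistributed again.

\begin{proof}
We may assume that $T$ is Borel. Up to a null set, $\mathring\Q$ is the union of disjoint Borel sets $Z_+,Z_-,Z_0,\ldots,Z_{n-1}$ with the following properties. On $Z_\pm$ we have $\pm\det T>0$, $F$ is differentiable, and $\det DF=|\det T|$; here we use Lemma~\ref{Lstd}(b). On $Z_r$ the rank of $T$ equals $r$, and $|F(Z_r)|=0$. The last condition holds once we discard a null set that carries the singular part of $\mu_F$.

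\step{Step 1. The induction.}
Starting with $G_0=\id$ and $K_0=\varnothing$, we construct measure preserving maps $G_j\in\HH$ and increasing compact sets $K_j\subset\mathring\Q$. With $\Phi_j=G_j\circ F$ and the convention $\dist(x,\varnothing)=1$, they will satisfy:
\begin{enumerate}[(i)]
\item $G_j$ is a $C^1$-diffeomorphism off $F(K_j)$;
\item $\Da\Phi_j=T$ a.e.\ on $K_j$, and $\Phi_j$ is differentiable on $K_j\cap Z_+$;
\item $d(G_{j+1},G_j)\leq2^{-j}$ and $|\Phi_{j+1}-\Phi_j|\leq2^{-j}\dist(\cdot,K_j)^2$;
\item $|Z\setminus K_{j+1}|\leq\frac78|Z\setminus K_j|$, where $Z=Z(j)$ runs cyclically through the sets $Z_+,Z_-,Z_0,\ldots,Z_{n-1}$.
\end{enumerate}
These properties prove the first part of the proposition. Indeed, $G_j$ converges to a measure preserving $G\in\HH$, and $|\Phi-\Phi_j|\leq2\dist(\cdot,K_j)^2$. Hence at every point of $K_j$ the map $\Phi$ has the same classical or approximate derivative as $\Phi_j$. By (iv) the sets $K_j$ cover almost all of $\Q$.

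Suppose that $G_j$ and $K_j$ are given. If $|Z\setminus K_j|=0$, we change nothing. Otherwise fix a compact set $Y\subset Z\setminus K_j$ with $|Y|\geq\frac12|Z\setminus K_j|$ and an open set $V$ with
$$
\Phi_j(Y)\subset V\Subset\mathring\Q\setminus\Phi_j(K_j).
$$
For every $\delta>0$ we shall find a compact set $K\subset Y$ with $|K|\geq|Y|/4$ and a measure preserving $H\in\HH$, supported in $V$, such that:
\begin{itemize}
\item $|H-\id|<2\delta$, and $H$ is a $C^1$-diffeomorphism off $\Phi_j(K)$;
\item $\Da(H\circ\Phi_j)=T$ a.e.\ on $K$, and $H\circ\Phi_j$ is differentiable on $K$ if $Z=Z_+$.
\end{itemize}
Then we put $G_{j+1}=H\circ G_j$ and $K_{j+1}=K_j\cup K$. Since $\Phi_{j+1}=\Phi_j$ outside the compact set $\Phi_j^{-1}(\overline V)$, which misses $K_j$, properties (i)--(iv) hold if $\delta$ is small.

\step{Step 2. The case $Z=Z_+$.}
By (i) and Lemma~\ref{Lstd}(b), $\Phi_j$ is differentiable on $Y$ and $\det D\Phi_j=|\det T|$ there. Thus
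$$
S=\big(T(D\Phi_j)^{-1}\big)\circ\Phi_j^{-1}
$$
maps $\Phi_j(Y)$ into $SL(n)$. Extend it by $\I$ and apply Proposition~\ref{PSL} in $V$ to the image of the Lebesgue measure on $Y$ under $\Phi_j$. We get $H$ and a compact set $K\subset Y$, with $|K|\geq|Y|/2$, on which $D(H\circ\Phi_j)=T$. The Lipschitz constants of $H^{\pm1}$ do not depend on $\delta$.

\step{Step 3. The case $Z=Z_-$.}
Step~2, applied to $\mathcal RT$, gives a diffeomorphism $H'$ and a compact set $K'\subset Y$, with $|K'|\geq|Y|/2$, on which $\Psi=H'\circ\Phi_j$ has derivative $\mathcal RT$. Take $\omega_0$ and $\mathscr C$ as in Lemma~\ref{Lrefl}, with an exponent $\beta_0>1$; in case (b) we choose $\beta_0<\beta$.

Consider a grid of cubes of diameter less than $\min\{1,\delta,\dist(\Psi(K'),\partial V)\}$, and let $\mathscr C'$ be the union of the rescaled copies of $\mathscr C$ in its cubes. By Fubini's theorem the grid can be translated so that the compact set $K=K'\cap\Psi^{-1}(\mathscr C')$ has measure at least $|K'|/2$. In every cube $q$ that meets $\Psi(K')$ use the rescaled Lemma~\ref{Lrefl} with $N=q\cap\Psi(K')$. Call the resulting map $H''$ and put $H=H''\circ H'$.

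The map $H''-\mathcal R$ is locally constant on $\Psi(K)$. Hence $\Da(H\circ\Phi_j)=\mathcal R\mathcal RT=T$ at the density points of $K$. Since $\omega_0$ is concave and $H''$ fixes the boundaries of the cubes, the maps $(H'')^{\pm1}$ have modulus of continuity $C\omega_0$ with $C$ independent of $\delta$. The same is then true of $H^{\pm1}$.

\step{Step 4. The case $Z=Z_r$.}
Let $\Pi$ be the diagonal matrix with $r$ ones followed by $n-r$ zeros. Gaussian elimination gives Borel maps $S_1,S_2:Y\to GL(n)$ with $T=S_2\Pi S_1$. As $r<n$, rescaling the last row of $S_1$ and the last column of $S_2$ does not change this product. So we may assume that $\det S_1=\det S_2=1$.

Fix a small $\eps>0$. Let $\varphi$ be an increasing $C^1$ homeomorphism of $[0,1]$ whose derivative vanishes on a Cantor set of measure greater than $1-\eps$. The homeomorphism
$$
\Upsilon(x)=(x_1,\ldots,x_r,\varphi(x_{r+1}),\ldots,\varphi(x_n))
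$$
of $\Q$ satisfies $D\Upsilon=\Pi$ off a set of measure less than $n\eps$. We use Proposition~\ref{PSL} twice in $\mathring\Q$. First we find a volume preserving $H_1$ with $DH_1=S_1$ on $Y$, except for a set of measure less than $\eps$. Next we apply the proposition to the image of the Lebesgue measure on $Y$ under $\Upsilon\circ H_1$. This gives $H_2$ with $(DH_2)\circ\Upsilon\circ H_1=S_2$ on $Y$, again except for a set of measure less than $\eps$. If $\eps$ is small, the $C^1$ homeomorphism $u=H_2\circ\Upsilon\circ H_1$ satisfies $Du=T$ on a compact set $K'\subset Y$ with $|K'|>|Y|/2$.

We have $|u(K')|=0$ by the area formula, and $|\Phi_j(K')|=|F(K')|=0$. Among parallel hyperplanes, only countably many have preimages of positive measure under $u$ or $\Phi_j$. So we can choose the origin of the dyadic system, and then a compact set $K\subset K'$ with $|K|\geq|Y|/4$, in such a way that $u(K)$ and $\Phi_j(K)$ are thin.

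Cover $\Phi_j(K)$ by equal dyadic cubes $D\subset V$ of diameter less than $\delta$. In each of them apply Lemma~\ref{Lnull} to $N=D\cap\Phi_j(K)$ and $\sigma=u\circ\Phi_j^{-1}$. For the resulting map $H$, the difference $H\circ\Phi_j-u$ is locally constant on $K$. Hence $\Da(H\circ\Phi_j)=T$ at the density points of $K$. This completes the induction.

\step{Step 5. The modulus of continuity.}
In case (a) only Step~2 is used, and we put $\omega_0(t)=t$. In case (b) only Steps~2 and~3 are used. In both cases $\omega_0(t)/\omega(t)\to0$ as $t\to0$, and $H^{\pm1}$ have modulus $C\omega_0$ with $C$ independent of $\delta$.

The map $G_{j+1}-G_j$ vanishes off $G_j^{-1}(\overline V)$, and $G_{j+1}^{-1}-G_j^{-1}$ vanishes off $\overline V$. By (i), $G_j$ and $G_j^{-1}$ are Lipschitz near these compact sets. So if $w$ is either of the two differences, then
$$
|w(x)-w(y)|\leq C_j\,\omega_0(|x-y|)\quad\text{whenever } |x-y|\leq t_j,
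$$
where $C_j$ and $t_j>0$ do not depend on $\delta$. For every $t\leq t_j$ this gives
$$
[w]_\omega\leq C_j\sup_{s\leq t}\frac{\omega_0(s)}{\omega(s)}+\frac{2\|w\|_\infty}{\omega(t)}.
$$
Since $\|w\|_\infty\to0$ as $\delta\to0$, we can make $[w]_\omega\leq2^{-j-1}$ by choosing first $t$ and then $\delta$. Summing over $j\geq0$ gives $[G^{\pm1}-\id]_\omega\leq1$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{TA}]
Clearly (c) implies (a). Assume (a). By Lemma~\ref{Lstd}(a), $\int_\Q|\det T|\leq1$. If $\det T=0$ a.e.\ in a ball $B\subset\Q$, then
$$
\int_\Q|\det T|=\int_{\Q\setminus B}|\det T|\leq1-|\Phi(B)|<1 .
$$
This proves (b).

Now assume (b). Fix $s$ with $\frac12<s<2^{-(n-1)/n}$. Let $\nu$ be the distribution of a random point of $\Q$ whose coordinates have independent binary digits, each equal to $1$ with probability $s$. By the law of large numbers, $\nu$ is singular. Every dyadic cube of edge length $2^{-k}$ in $\Q$ has $\nu$-measure in $(0,s^{nk}]$, and a compact piece of a smooth hypersurface meets $O(2^{(n-1)k})$ such cubes. Hence $\nu$ is admissible. By (b),
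$$
\mu=|\det T|\,dx+\Big(1-\int_\Q|\det T|\Big)\nu
$$
is an admissible probability measure. Proposition~\ref{POU} provides a map $F$ that satisfies the assumptions of Proposition~\ref{Pmain}, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Let $F$ be given by Theorem~\ref{TD} for $f=|\det T|$, with a constant $A_0$ in \eqref{mod}. Apply Proposition~\ref{Pmain} with a fixed $\omega$ equal to $t\log^2(1/t)$ near zero. Then $G^{\pm1}$ have modulus $2\omega$ near zero. The functions $\omega$ and $\omega_{A_0}$ are increasing near zero, and $\lambda$ is non-increasing. So for $t=|x-y|\leq t_0(n,M)$, the left hand side of \eqref{mod} for $\Phi=G\circ F$ is at most
$$
2\omega(\omega_{A_0}(t))+\omega_{A_0}(2\omega(t))\leq4\log^2(1/t)\,\omega_{A_0}(t)\leq\omega_{A_0+1}(t).
$$
Enlarging the constant takes care of $t>t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
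Apply Proposition~\ref{Pmain} with $F=\id$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alberti} G. Alberti, A Lusin type theorem for gradients, \emph{J. Funct. Anal.} 100 (1991), 110--118.

\bibitem{AP} S. Alpern, V. S. Prasad, \emph{Typical dynamics of volume preserving homeomorphisms}, Cambridge University Press, 2000.

\bibitem{BK} D. Burago, B. Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, \emph{Geom. Funct. Anal.} 8 (1998), 273--282.

\bibitem{CD} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{DM} B. Dacorogna, J. Moser, On a partial differential equation involving the Jacobian determinant, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 1--26.

\bibitem{DMM} L. De Masi, A. Marchese, Lipschitz solvability of prescribed Jacobian and divergence for singular measures, arXiv:2603.28912.

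\bibitem{DRS} L. Diening, M. R\r u\v zi\v cka, K. Schumacher, A decomposition technique for John domains, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.

\bibitem{DK} M. Dymond, V. Kalu\v za, Highly irregular separated nets, arXiv:1903.05923.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GGH} P. Goldstein, Z. Grochulska, P. Haj\l asz, Constructing diffeomorphisms and homeomorphisms with prescribed derivative, arXiv:2312.13078.

\bibitem{GH17} P. Goldstein, P. Haj\l asz, A measure and orientation preserving homeomorphism with approximate Jacobian equal $-1$ almost everywhere, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 65--88.

\bibitem{GH18} P. Goldstein, P. Haj\l asz, Modulus of continuity of orientation preserving approximately differentiable homeomorphisms with a.e.\ negative Jacobian, \emph{Ann. Acad. Sci. Fenn. Math.} 43 (2018), 147--170.

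\bibitem{HM} P. Haj\l asz, J. Mirra, The Lusin theorem and horizontal graphs in the Heisenberg group, \emph{Anal. Geom. Metr. Spaces} 1 (2013), 295--301.

\bibitem{HK} S. Hencl, P. Koskela, \emph{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{MS} A. Marchese, A. Schioppa, Lipschitz functions with prescribed blowups at many points, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{McM} C. T. McMullen, Lipschitz maps and nets in Euclidean space, \emph{Geom. Funct. Anal.} 8 (1998), 304--314.

\bibitem{MP} L. Moonens, W. F. Pfeffer, The multidimensional Luzin theorem, \emph{J. Math. Anal. Appl.} 339 (2008), 746--752.

\bibitem{Moser} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{OU} J. C. Oxtoby, S. M. Ulam, Measure-preserving homeomorphisms and metrical transitivity, \emph{Ann. of Math.} 42 (1941), 874--920.

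\bibitem{RY} T. Rivi\`ere, D. Ye, Resolutions of the prescribed volume form equation, \emph{NoDEA Nonlinear Differential Equations Appl.} 3 (1996), 323--369.

\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
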